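\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{\bf Example}
\newcommand{\pFq}[3]{{}_2F_1\biggl(\genfrac..{0pt}{}{#1}{#2};#3\biggr)}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lcm}{\operatorname{lcm}}
\numberwithin{equation}{section}

\begin{document}

\title{Irrationality exponents of gamma values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the irrationality exponents of $\Gamma(1/4)$ and $\Gamma(1/3)$ are less than $33000$ and $35000$, respectively; the best previous bounds exceed $10^{26}$. The values $\Gamma(3/4)$, $\Gamma(2/3)$, $\Gamma(1/6)$ and $\Gamma(5/6)$ are treated as well. The proof is effective, and its numerical part needs no more than a pocket calculator.
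\end{abstract}

\maketitle

The difficulty is to get rid of $\pi$.

\section{Introduction and statement of results}
\label{sec1}

A classical evaluation, going back to Gauss, reads
$$
\pFq{\frac12,\frac12}{1}{\frac12}=\frac{\Gamma(\frac14)^2}{2\pi^{3/2}}.
$$
Our notation is
$$
\pFq{\alpha,\alpha'}{\alpha''}{x}=\sum_{n=0}^\infty\frac{(\alpha)_n(\alpha')_n}{(\alpha'')_n\,n!}\,x^n,
\qquad (\alpha)_n=\alpha(\alpha+1)\dotsb(\alpha+n-1).
$$
Powers of $\pi$ regularly accompany the gamma values in formulas of this kind. They can be removed at the cost of multiplying several series together, for example,
\begin{equation}
\label{example}
\pFq{\frac12,\frac12}{1}{\frac12}\,\biggl\{\pFq{\frac32,\frac32}{2}{\frac12}\biggr\}^3=\frac{2048}{\Gamma(\frac14)^4}.
\end{equation}

The irrationality exponent $\mu(\xi)$ of a real irrational number $\xi$ is the infimum of the $\mu$ such that $|\xi-P/Q|>Q^{-\mu}$ for all integers $P$ and all sufficiently large integers $Q$. A bound for $\mu(\xi)$ is \emph{effective} if the threshold for $Q$ is computable for every exponent exceeding that bound.

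G.~V.~Chudnovsky \cite{chud} proved that each of $\Gamma(1/4)$ and $\Gamma(1/3)$ is algebraically independent of $\pi$. Building on Philippon's quantitative work \cite{philippon}, Bruiltet \cite{bruiltet} obtained
$$
\mu(\Gamma(1/4))\le10^{143}\quad\text{and}\quad\mu(\Gamma(1/3))\le10^{151}.
$$
Niedbala Giraudin \cite{giraudin} recently refined the same argument to reach $3.24\cdot10^{26}$ and $1.74\cdot10^{26}$, respectively. Much more is known for certain combinations of gamma values and $\pi$. Cohen and Zudilin \cite{cz} found small exponents for several Chowla--Selberg quotients. Following the proof that $\mu(\pi)=2$ in \cite{openai}, G.~V. and D.~V.~Chudnovsky \cite{chud2} gave the exponent $2$ for real periods of CM elliptic curves over~$\mathbb Q$, such as $\varpi=\Gamma(1/4)^2/\sqrt{8\pi}$. Those results do not cover the product $\Gamma(1/4)^4=8\pi\varpi^2$.

Our aim is to obtain exponents of moderate size for the gamma values themselves.

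\begin{Theorem}
\label{t1}
The following effective bounds hold\textup:
\begin{align*}
\mu(\Gamma(x))&<33000 &&\text{for } x=\tfrac14,\ \tfrac34,\\
\mu(\Gamma(x))&<35000 &&\text{for } x=\tfrac13,\ \tfrac23,\\
\mu(\Gamma(x))&<185000 &&\text{for } x=\tfrac16,\ \tfrac56.
\end{align*}
\end{Theorem}

Since $\Gamma(x+1)=x\Gamma(x)$, this covers every rational argument with denominator $3$, $4$ or $6$. The expected value of all these exponents is $2$, and we do not prove that. Unlike \cite{bruiltet,giraudin}, we also do not work out the thresholds for $Q$.

The arguments in \cite{bruiltet,giraudin} take place on a fixed elliptic curve and pass through approximation by algebraic numbers of large degree. Ours takes place on the modular curve and applies directly to identities such as \eqref{example}. The idea of playing a relation among hypergeometric values against the integrality of $q$-expansions is due to Andr\'e \cite{andre}, who reproved Chudnovsky's theorem in this way; modular auxiliary functions also underlie \cite{bdgp}. We organize the estimates by an elementary form of Bost's slope method \cite{bost}, which is also used for the holonomy bounds of Calegari, Dimitrov and Tang \cite{cdt}. Our multiplicity estimate is a two-point version of a known Wronskian argument for quasimodular forms; see \cite{pellarin}. Classical modular equations allow us to work at a point close to the cusp while keeping explicit hypergeometric expansions there.

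Section~\ref{sec2} fixes the notation. Section~\ref{sec3} consists of one general theorem. The modular parameterizations that it requires are in Section~\ref{sec4}, and its proof is in Section~\ref{sec5}. Theorem~\ref{t1} is deduced from three special cases in Section~\ref{sec6}.

\section{Definitions and background information}
\label{sec2}

Let $\mathbb H$ be the upper half-plane, $q=e^{2\pi i\tau}$ and $\partial=q\,\d/\d q$. We write $E_2$, $E_4$, $E_6$ for the Eisenstein series with constant term $1$, and put
$$
\Delta=q\prod_{n=1}^\infty(1-q^n)^{24},\qquad j=\frac{E_4^3}{\Delta},\qquad\phi=\frac{E_2E_4E_6}{\Delta}.
$$
Both $j$ and $\phi$ belong to $q^{-1}\mathbb Z[[q]]$. We need the standard facts \cite{zagier}
\begin{equation}
\label{ram}
E_2=\frac{\partial\Delta}{\Delta},\qquad E_6=E_2E_4-3\,\partial E_4
\end{equation}
and, for $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,d)$,
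\begin{equation}
\label{E2}
E_2(\gamma\tau)=(c\tau+d)^2E_2(\tau)+\frac{6c}{\pi i}(c\tau+d).
\end{equation}
By a theorem of Mahler \cite{mahler}, the functions $E_2$, $E_4$, $E_6$ are algebraically independent over $\mathbb C$.

Two cases, labeled $\ell=2$ and $\ell=3$, will be handled together. Their data are listed in Table~\ref{table1}. In both cases $f_1$ and $f_2$ are a basis of solutions of
\begin{equation}
\label{ode}
\frac{\d}{\d u}\biggl((1-u^\ell)\frac{\d y}{\d u}\biggr)=\frac{(\ell-1)^2}{4}\,u^{\ell-2}y.
\end{equation}

\begin{table}[h]
\caption{The two cases}
\label{table1}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
&$\ell=2$&$\ell=3$\\
\hline\hline
$f_1(u)$&${}_2F_1(\frac14,\frac14;\frac12;u^2)$&${}_2F_1(\frac13,\frac13;\frac23;u^3)$\\
$f_2(u)$&$u\,{}_2F_1(\frac34,\frac34;\frac32;u^2)$&$u\,{}_2F_1(\frac23,\frac23;\frac43;u^3)$\\
$A$&$\sqrt\pi/\Gamma(\frac34)^2=1.180340\ldots$&$\Gamma(\frac13)/\Gamma(\frac23)^2=1.460998\ldots$\\
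$B$&$-2\sqrt\pi/\Gamma(\frac14)^2$&$-3\Gamma(\frac23)/\Gamma(\frac13)^2$\\
$\tau_0$&$2i$&$(9+3\sqrt3\,i)/2$\\
$\varepsilon$&$2$&$1/2$\\
\hline
\end{tabular}
\end{table}

Define the constants
\begin{gather*}
g=2\pi\Im\tau_0,\qquad
\beta=-\log\bigl(|\Delta(\tau_0)|\,(\tfrac34\Im\tau_0)^6\bigr),\\
\delta=\frac{2gA^2}{\ell^3},\qquad
\sigma=\varepsilon\log\ell+\log\frac2\delta .
\end{gather*}
Numerically,
\begin{equation}
\label{numbers}
\begin{aligned}
g&=4\pi,&\beta&<10.134,&\sigma&<0.604&&\text{if }\ell=2,\\
g&=3\sqrt3\,\pi,&\beta&<12.322,&\sigma&<0.295&&\text{if }\ell=3.
\end{aligned}
\end{equation}
Finally, let $H_K=1+\frac12+\dots+\frac1K$.

\section{The general estimate}
\label{sec3}

\begin{Theorem}
\label{t2}
Let $\ell\in\{2,3\}$, and let $a$ and $b$ be non-negative integers whose sum $k$ is even and at least $4$. For positive integers $L$ and $\kappa$, put
$$
K=kL,\qquad m=\tfrac12(L+1)(K+2),\qquad w=K+1,\qquad v=m-\kappa w.
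$$
Suppose that $v>0$ and that the number
\begin{multline*}
\Theta=g\kappa v-6(v+\kappa)\log\frac{\pi(v+\kappa)}3+6\kappa\log\frac{\pi\kappa}3\\
-0.9\,m-\kappa w\Bigl(\beta+\frac\kappa2(H_K+\sigma)\Bigr)
\end{multline*}
is positive. Then $\xi=A^aB^b$ is irrational, and we have the effective bound
$$
\mu(\xi)\le\frac{\kappa(m-w)\Lambda}{\Theta},
\qquad\text{where}\quad
\Lambda=(g+0.011)v+(g+5.3)\kappa.
$$
\end{Theorem}

The mechanism is a count of dimensions. There are $m$ monomials in $X,Y$ of degrees $0,k,\dots,kL$, but their restrictions to a curve $X^aY^b=\rho$ span a space of dimension only $w$. The ratio $m/w$ grows linearly with $L$, while the losses in the proof grow like $\log L$.

\section{Modular parameterizations}
\label{sec4}

The first lemma is assembled from classical formulas.

\begin{Lemma}
\label{param}
There are functions $u$ and $y$ of $\tau$, holomorphic near $\tau_0$, such that
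\begin{equation}
\label{local}
u(\tau_0)=0,\qquad y=Af_1(u)+Bf_2(u),\qquad\partial u=-\frac{(1-u^\ell)y^2}{\ell^3}.
\end{equation}
For $\ell=2$ they satisfy
$$
E_4=\frac{33+30u+u^2}{2^6}\,y^4,\qquad\Delta=\frac{(1-u)^4(1+u)}{2^{21}}\,y^{12},
$$
and for $\ell=3$ they satisfy
$$
E_4=\frac{(2+u)(80+84u+78u^2+u^3)}{3^6}\,y^4,\qquad
\Delta=\frac{(u-1)^9(1+u+u^2)}{3^{19}}\,y^{12}.
$$
In particular $j\in\mathbb Z[[u]]$, and $j(\tau_0)$ is $66^3$ or $-12288000$, respectively.
\end{Lemma}

\begin{proof}
For $\ell=2$, let $q_1=e^{\pi i\tau/2}$, so that $q=q_1^4$. Let $\lambda$ be the square of the elliptic modulus with nome $q_1$, and let $y=(\sum_{n\in\mathbb Z}q_1^{n^2})^2$. By \cite[Chapter 17, Entries 6, 9, 12 and 13]{berndt},
\begin{gather*}
y=\pFq{\frac12,\frac12}{1}{\lambda},\qquad q_1\frac{\d\lambda}{\d q_1}=\lambda(1-\lambda)y^2,\\
E_4=\Bigl(1-\lambda+\frac{\lambda^2}{16}\Bigr)y^4,\qquad\Delta=\frac{\lambda^4(1-\lambda)}{2^{16}}\,y^{12}.
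\end{gather*}
At $\tau_0$ we have $q_1=e^{-\pi}$ and $\lambda=1/2$. Put $u=1-2\lambda$. The formula $y=Af_1+Bf_2$ is Kummer's quadratic connection formula \cite[\S15.8(iii)]{dlmf}.

For $\ell=3$, let $q_1=e^{2\pi i\tau/9}$ and use the cubic theta functions
\begin{gather*}
\mathsf a(t)=\sum_{r,s\in\mathbb Z}t^{r^2+rs+s^2},\qquad
\mathsf b(t)=\prod_{n=1}^\infty\frac{(1-t^n)^3}{1-t^{3n}},\\
\mathsf c(t)=3t^{1/3}\prod_{n=1}^\infty\frac{(1-t^{3n})^3}{1-t^n}.
\end{gather*}
With $x=\mathsf c^3/\mathsf a^3$, and with $E_4$ and $\Delta$ evaluated at the nome $t^3$, the following identities are known \cite{bbg}:
\begin{gather*}
\mathsf a^3=\mathsf b^3+\mathsf c^3,\qquad
\mathsf a(t)=\mathsf a(t^3)+2\mathsf c(t^3),\qquad
\mathsf b(t)=\mathsf a(t^3)-\mathsf c(t^3),\\
\mathsf a=\pFq{\frac13,\frac23}{1}{x},\qquad
t\frac{\d x}{\d t}=x(1-x)\mathsf a^2,\\
E_4=\Bigl(1-\frac{8x}9\Bigr)\mathsf a^4,\qquad
\Delta=\frac{\mathsf b^3\mathsf c^9}{3^9}.
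\end{gather*}
Put $y=\mathsf b(q_1)$ and $u=\mathsf a(q_1)/\mathsf b(q_1)$. Then $\mathsf a(q_1^3)=y(u+2)/3$ and $\mathsf c(q_1^3)=y(u-1)/3$, and the choice $t=q_1^3$ gives the formulas for $E_4$ and $\Delta$. The choice $t=q_1$ gives $u^3=1/(1-x)$ and the formula for $\partial u$. By Pfaff's transformation it also gives, for small $q_1$,
$$
y=\pFq{\frac13,\frac13}{1}{1-u^3}.
$$
The weight one form $\mathsf a$ vanishes at the elliptic point $\tau_0/9$ of $\Gamma_0(3)$, where $q_1=-e^{-\pi/\sqrt3}$. As $q_1$ moves from $0$ to this value along the real axis, $u$ is real and moves from $1$ to $0$. It does so monotonically, because $u^3-1=\mathsf c^3/\mathsf b^3$ does not vanish for $q_1\ne0$. Gauss's connection formula \cite[\S15.10(ii)]{dlmf} now yields $y=Af_1+Bf_2$.
\end{proof}

Thus $u$ is a local coordinate at $\tau_0$. Primes denote derivatives with respect to $u$.

\begin{Lemma}
\label{denom}
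There are positive integers $D_s$ with
$$
\log D_s\le(H_K+\varepsilon\log\ell)\,s+o(s)\qquad(s\to\infty)
$$
such that $D_s$ clears the denominators of the coefficients of $1,u,\dots,u^s$ in every product of at most $K$ factors taken from $f_1,f_2,f_1',f_2'$.
\end{Lemma}

\begin{proof}
A nonzero coefficient of $u^s$ in $f_1$ or $f_2$ has the form
$$
\frac{(\alpha)_r^2}{(\alpha')_r\,r!},\qquad s=\ell r\text{ or }\ell r+1.
$$
Its $\ell$-adic valuation is at least $-4r$ if $\ell=2$ and at least $-3r/2$ if $\ell=3$, so it is at least $-\varepsilon s$. Let $p\ne\ell$ be prime. In each of $(\alpha)_r$ and $(\alpha')_r$, the number of factors divisible by $p^\nu$ is $\lfloor r/p^\nu\rfloor$ or one more. Hence each power $p^\nu$ contributes at least $-1$ to the $p$-adic valuation. Its contribution is non-negative if $p^\nu>s$, because the numerators of the factors of $(\alpha')_r$ and $r!$ are at most $s$.

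Consequently, the coefficient of $u^s$ in any of the four series has $\ell$-adic valuation at least $-\varepsilon(s+1)$, and the part of its denominator prime to $\ell$ divides $\lcm(1,\dots,s+1)$. When at most $K$ indices $s_1\ge s_2\ge\dotsb$ have sum at most $s$, we have $s_r+1\le(s+K)/r$. We may therefore take
$$
D_s=\ell^{\lceil\varepsilon(s+K)\rceil}\prod_{r=1}^K\lcm\bigl(1,\dots,\lfloor(s+K)/r\rfloor\bigr),
$$
and the prime number theorem gives the estimate.
\end{proof}

\section{Proof of Theorem \ref{t2}}
\label{sec5}

Let $n$ be a large integer and put $T=\kappa n$. Suppose that $\rho$ is a rational number, with denominator $Q$, such that
\begin{equation}
\label{close}
|\rho-\xi|\le e^{-\Lambda n}.
\end{equation}
We will bound $Q$ from below. The letter $C$ denotes positive constants that depend only on $\ell,a,b,L,\kappa$. These constants and all error terms are effective and independent of $\rho$.

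\subsection*{The auxiliary functions}
Fix a monomial $\mathcal E$ of weight $k$ in $E_4$ and $E_6$. To a vector $x=(x_{l,h,t})\in\mathbb R^{mn}$ we attach
$$
F=\sum_{l=0}^L\sum_{h=0}^{kl}P_{l,h}(j)\,\mathcal E^l\phi^h,
\qquad\text{where}\quad
P_{l,h}(j)=\sum_{t=0}^{n-1}x_{l,h,t}\,j^t.
$$
By Mahler's theorem $j$, $\mathcal E$ and $\phi$ are algebraically independent, so $F\ne0$ if $x\ne0$. Write
$$
G=\Delta^{n+K}F=\sum_{M=0}^\infty G_Mq^M.
$$
Each $G_M$ is a linear form in $x$ with integer coefficients.

For $(c,d)\in\mathbb C^2$, define a holomorphic function on $\mathbb H$ by
\begin{multline}
\label{Phi}
\Phi(\tau;c,d)=\sum_{l,h}P_{l,h}(j)\,\mathcal E^l\Bigl(\frac{E_4E_6}{\Delta}\Bigr)^h\\
\times(c\tau+d)^{kl-h}\Bigl((c\tau+d)E_2+\frac{6c}{\pi i}\Bigr)^h.
\end{multline}
By \eqref{E2}, $\Phi(\tau;c,d)=F(\gamma\tau)$ whenever $(c,d)$ is the bottom row of a matrix $\gamma\in\mathrm{SL}_2(\mathbb Z)$.

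By \eqref{local}, the quantity $(1-u^\ell)y^2\,\d\tau/\d u$ is constant, so $\tau y$ is a second solution of \eqref{ode}. Hence the equation
$$
Xf_1(u)+Yf_2(u)=(c\tau+d)y
$$
defines an invertible linear change of variables between $(X,Y)$ and $(c,d)$, in which $(A,B)$ corresponds to $(0,1)$. In the new variables we write $\Phi$ as
$$
\Phi[X,Y]=\sum_SF_S(\tau)\,S(X,Y),
$$
where $S$ runs over the $m$ monomials of degrees $0,k,\dots,kL$. The functions $F_S$ are holomorphic on $\mathbb H$, and $\Phi[A,B]=F$.

\begin{Lemma}
\label{rational}
There is a positive integer $C_1$, independent of $n$, such that the coefficient of $u^s$ in the expansion of $C_1D_sF_S$ at $\tau_0$ is a linear form in $x$ with integer coefficients.
\end{Lemma}

\begin{proof}
Let $\mathcal R=\mathbb Q[u,1/(1-u^\ell)]$. By Lemma~\ref{param}, $E_4=R_4y^4$ and $\Delta=R_{12}y^{12}$, where $R_4\in\mathcal R$ and $R_{12}$ is a unit of $\mathcal R$. With $R_0=-(1-u^\ell)/\ell^3$, the formulas \eqref{ram} give
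$$
E_2=R_0\Bigl(12yy'+\frac{R_{12}'}{R_{12}}y^2\Bigr),\qquad
E_6=R_0\Bigl(R_4\frac{R_{12}'}{R_{12}}-3R_4'\Bigr)y^6.
$$
Thus $\phi\in\mathcal R+\mathcal R\,y'/y$. For $h\le kl$, the product $\mathcal E^l\phi^h$ is therefore a homogeneous polynomial of degree $kl$ in $y,y'$ with coefficients in $\mathcal R$.

Replace $y$ by $(c\tau+d)y$ in these expressions. Then $E_4$, $E_6$ and $\Delta$ are multiplied by the powers of $c\tau+d$ given by their weights. Since $R_0y^2\,\d\tau/\d u=1/(2\pi i)$, the expression for $E_2$ becomes the right-hand side of \eqref{E2}. It follows that $\Phi[X,Y]$ is obtained from $F$ by substituting $Xf_1+Yf_2$ for $y$.

Only finitely many elements of $\mathcal R$ occur, and they do not depend on $n$. They lie in $C_1^{-1}\mathbb Z[[u]]$ for a suitable $C_1$. As $j\in\mathbb Z[[u]]$, Lemma~\ref{denom} completes the proof.
\end{proof}

Call one of our monomials \emph{reduced} if it is not divisible by $X^aY^b$. There is one reduced monomial of degree $0$ and there are $k$ of each other degree, making $w$ in all. For a reduced monomial $R$, put
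$$
\nu_R=L-\frac{\deg R}k,\qquad
F^R=\sum_{\nu=0}^{\nu_R}\rho^\nu F_{R\,(X^aY^b)^\nu}.
$$
Then $\sum_R\nu_R=m-w$, and
\begin{equation}
\label{curve}
\Phi[X,Y]=\sum_RF^R\,R(X,Y)\qquad\text{whenever}\quad X^aY^b=\rho.
\end{equation}
Let $\lambda_{R,s}$ be the coefficient of $u^s$ in $F^R$. By Lemma~\ref{rational}, the linear form $C_1D_sQ^{\nu_R}\lambda_{R,s}$ has integer coefficients.

\subsection*{A multiplicity estimate}

\begin{Lemma}
\label{zero}
If $x\ne0$ and $\lambda_{R,s}(x)=0$ for all $R$ and all $s<T$, then the order $M$ of $G$ at $q=0$ is at most $M_0=vn+mK+m^2$.
\end{Lemma}

\begin{proof}
Let $\Phi_l$ be the part of $\Phi$ that is homogeneous of degree $kl$ in $(c,d)$. Let $U_l$ be the complex span of the functions $\Phi_l(\,\cdot\,;c,d)$, and put $U=\sum_lU_l$. The identity
$$
\Phi(\gamma\tau;c,d)=\Phi(\tau;(c,d)\gamma),\qquad\gamma\in\mathrm{SL}_2(\mathbb Z),
$$
holds for coprime integers $c,d$, and hence identically. Thus $\mathrm{SL}_2(\mathbb Z)$ acts on $U_l$ by substitution, and $U_l$ is a quotient of the irreducible representation $\operatorname{Sym}^{kl}\mathbb C^2$. These representations are pairwise non-isomorphic. Therefore $U$ is the direct sum of the $U_l$, each $U_l$ has dimension $0$ or $kl+1$, and the action on $U$ has determinant $1$.

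Now let $l$ be the largest index with $U_l\ne0$. Then
$$
N=\dim U\le\tfrac12(l+1)(kl+2).
$$
Let $U'\subseteq U$ be the span of the functions $\Phi[X,Y]$ with $X^aY^b=\rho$. By \eqref{curve}, they all vanish to order at least $T$ at $\tau_0$. The curve $X^aY^b=\rho$ meets infinitely many lines through the origin and $\Phi_l$ is homogeneous, so $U'$ projects onto $U_l$. Hence $\dim U'\ge kl+1$.

The Wronskian $W$ of a basis of $U$ is nonzero, is holomorphic on $\mathbb H$, and transforms as a modular form of weight $N(N-1)$. Choosing a basis that contains a basis of $U'$ shows that
$$
\operatorname{ord}_{\tau_0}W\ge(kl+1)T-\tfrac12N(N-1).
$$
Every element of $U$ is a polynomial in $\tau$ whose coefficients are series in $q$ with poles of order at most $n+K$. Choosing a basis that contains $F$ therefore shows that
$$
\operatorname{ord}_{q=0}W\ge M-N(n+K).
$$
The point $\tau_0$ is not elliptic. By the valence formula, the sum of these two orders is at most $N(N-1)/12$, so
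$$
M\le\bigl(\tfrac12(l+1)(kl+2)-\kappa(kl+1)\bigr)n+mK+m^2.
$$
The coefficient of $n$ is a convex function of $l$. It equals $1-\kappa\le0$ at $l=0$ and $v>0$ at $l=L$, so it is at most $v$.
\end{proof}

\subsection*{Upper bounds}
For $0\le t<n$, put
$$
\omega_t=\sup_{\tau\in\mathbb H}|j(\tau)|^t\bigl(|\Delta(\tau)|(\Im\tau)^6\bigr)^n.
$$
The function under the supremum is invariant under $\mathrm{SL}_2(\mathbb Z)$. In the standard fundamental domain $|q|<0.00434$, and the $q$-expansions give $|E_4|<2.1$ and $|\Delta|<1.12\,|q|$. Maximizing $e^{-2\pi(n-t)\eta}\eta^{6n}$ over $\eta>0$, we obtain
$$
\omega_t\le2.1^{3t}\,1.12^{n-t}\Bigl(\frac{3n}{\pi e(n-t)}\Bigr)^{6n}.
$$
Since $n^n\le e^nn!$, it follows that
\begin{equation}
\label{volume}
\sum_{t=0}^{n-1}\log\omega_t\le\Bigl(\frac{3\log2.1+\log1.12}2+6\log\frac3\pi\Bigr)n^2<0.9\,n^2.
\end{equation}
Give $\mathbb R^{mn}$ the Euclidean norm $\|x\|^2=\sum\omega_t^2x_{l,h,t}^2$. If $\|x\|\le1$, then
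$$
|P_{l,h}(j)|\le\sqrt n\,\bigl(|\Delta|(\Im\tau)^6\bigr)^{-n}
$$
throughout $\mathbb H$. The other factors in \eqref{Phi} do not depend on $n$. Hence, on any fixed compact subset of $\mathbb H$,
\begin{equation}
\label{size}
|F|,\ |F_S|,\ |F^R|\le C\sqrt n\,\bigl(|\Delta|(\Im\tau)^6\bigr)^{-n}\qquad\text{for}\quad\|x\|\le1.
\end{equation}

\begin{Lemma}
\label{atpoint}
If $\|x\|\le1$ and $\lambda_{R,s'}(x)=0$ for all $s'<s$, then
$$
|\lambda_{R,s}(x)|\le C\sqrt n\,e^{\beta n}(2/\delta)^s.
$$
\end{Lemma}

\begin{proof}
Let $z=(\tau-\tau_0)/(\tau-\overline{\tau_0})$. Then $|1-z|^2\Im\tau=(1-|z|^2)\Im\tau_0$, and \eqref{local} gives $|\d u/\d z|=\delta$ at $z=0$. By \eqref{size}, the function $F^R\Delta^n(1-z)^{-12n}$ has modulus at most $C\sqrt n\,(\frac34\Im\tau_0)^{-6n}$ on the circle $|z|=1/2$. Since $F^R$ vanishes to order at least $s$ at $z=0$, the coefficient of $z^s$ in this function has modulus $|\lambda_{R,s}(x)|\,\delta^s|\Delta(\tau_0)|^n$. Now apply Cauchy's inequality.
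\end{proof}

The next lemma is where the quality of the approximation \eqref{close} is used.

\begin{Lemma}
\label{atcusp}
Let $\|x\|\le1$ and $0\le M\le M_0$. Suppose that $\lambda_{R,s}(x)=0$ for all $R$ and all $s<T$, and that $G_{M'}(x)=0$ for all $M'<M$. Then
$$
|G_M(x)|\le C\sqrt n\,e^{-gT}\Bigl(\frac{\pi e(M+T)}{3n}\Bigr)^{6n}.
$$
\end{Lemma}

\begin{proof}
The number $q_0=e^{2\pi i\tau_0}$ is real, and $|q_0|=e^{-g}$. Put
$$
\eta=\frac{3n}{\pi(M+T)},\qquad r=e^{-2\pi\eta},\qquad\psi(q)=\frac{r(q-q_0)}{r^2-q_0q}.
$$
Then $\eta$ lies in a fixed compact subinterval of $(0,1)$, and $1.01\,|q_0|<r$. By the residue theorem, $G_M=I_1-I_2$, where $I_1$ and $I_2$ are the integrals
$$
\frac1{2\pi i}\oint\Bigl(\frac{\psi(0)}{\psi(q)}\Bigr)^T\frac{G(q)}{q^{M+1}}\,\d q
$$
over the circles $|q|=r$ and $|q-q_0|=|q_0|/100$, respectively.

On the first circle $|\psi|=1$, and $|G|\le C\sqrt n\,\eta^{-6n}$ by \eqref{size}. Since $|\psi(0)|=e^{-g}/r$, we find that
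$$
|I_1|\le C\sqrt n\,e^{-gT}r^{-M-T}\eta^{-6n}
=C\sqrt n\,e^{-gT}\Bigl(\frac{\pi e(M+T)}{3n}\Bigr)^{6n}.
$$

To estimate $I_2$, take $(X,Y)=(\rho/\xi)^{1/k}(A,B)$, with the positive $k$th root. This point lies on the curve $X^aY^b=\rho$, within distance $C|\rho-\xi|$ of $(A,B)$. Regard $\widetilde G=\Delta^{n+K}\Phi[X,Y]$ as a function of $q$ on the small disc, using the branch of $\tau$ through $\tau_0$. By \eqref{curve}, it vanishes to order at least $T$ at $q_0$. We may therefore replace $G$ by $G-\widetilde G$ in $I_2$. On the small circle $\Im\tau>1$, so \eqref{size} gives
$$
|G-\widetilde G|\le C\sqrt n\,|\rho-\xi|.
$$
On that circle we also have $|q|\ge0.99\,e^{-g}$ and
$$
\Bigl|\frac{\psi(0)}{\psi(q)}\Bigr|=\frac{|q_0|\,|r^2-q_0q|}{r^2|q-q_0|}\le200<e^{5.3}.
$$
By \eqref{close} and the definition of $\Lambda$,
$$
|I_2|\le C\sqrt n\,|\rho-\xi|\,e^{(g+0.011)M+5.3T}\le C\sqrt n\,e^{-gT}.
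$$
As $\pi e(M+T)>3n$, this is absorbed by the bound for $I_1$.
\end{proof}

We can now assemble the estimates.

\begin{proof}[Proof of Theorem \textup{\ref{t2}}]
List the forms $C_1D_sQ^{\nu_R}\lambda_{R,s}$ with $s<T$ in order of increasing $s$, and follow them by $G_0,G_1,\dots,G_{M_0}$. All these forms have integer coefficients, and there are $wT+M_0+1=mn+O(1)$ of them. By Lemma~\ref{zero}, their only common zero is $x=0$.

Discard each form that is a linear combination of its predecessors. Exactly $mn$ independent forms remain, so only $O(1)$ forms are discarded. The determinant of the remaining forms is a nonzero integer. By the Gram--Schmidt process, its absolute value equals $\prod_t\omega_t^m$ times the product of the norms of these forms, each restricted to the common kernel of its predecessors.

By Lemmas~\ref{denom} and~\ref{atpoint}, the logarithm of the restricted norm of a form of the first kind is at most
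$$
\nu_R\log Q+\beta n+(H_K+\sigma)s+o(n).
$$
By Lemma~\ref{atcusp}, that of $G_M$ is at most
$$
6n\log\frac{\pi e(M+T)}{3n}-gT+o(n).
$$
The terms $\nu_R\log Q$ are non-negative, and all the other terms are $O(n)$. We may therefore sum these bounds over the whole list, including the discarded forms, at a cost of $O(n)$. Together with \eqref{volume}, this gives
\begin{align*}
0&\le0.9\,mn^2+\kappa(m-w)\,n\log Q+\kappa w\Bigl(\beta+\frac\kappa2(H_K+\sigma)\Bigr)n^2\\
&\qquad+6n^2\int_\kappa^{v+\kappa}\log\frac{\pi et}3\,\d t-g\kappa vn^2+o(n^2)\\
&=\kappa(m-w)\,n\log Q-\Theta n^2+o(n^2),
\end{align*}
where we used the primitive $t\log(\pi t/3)$ of the integrand. Thus \eqref{close} implies
$$
\log Q\ge\Bigl(\frac{\Theta}{\kappa(m-w)}-o(1)\Bigr)n.
$$
If $\xi$ were rational, we could take $\rho=\xi$ and let $n\to\infty$, which is impossible. For a rational $\rho$ close to $\xi$, the choice $n=\lfloor\Lambda^{-1}\log(1/|\rho-\xi|)\rfloor$ now gives the stated bound for $\mu(\xi)$.
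\end{proof}

\section{Special cases}
\label{sec6}

Suppose that $\xi$ is a nonzero rational multiple of $\Gamma(x)^{-k}$. A fraction $P/Q$ close to $\Gamma(x)$ then produces a rational approximation to $\xi$ with denominator $O(Q^k)$ and error $O(|\Gamma(x)-P/Q|)$. Hence, effectively,
\begin{equation}
\label{power}
\mu(\Gamma(x))\le k\,\mu(\xi).
\end{equation}
The three examples below prove Theorem~\ref{t1}. The identities in them follow from Table~\ref{table1} and the reflection and duplication formulas. Their parameters, and the bounds obtained from \eqref{numbers} and Theorem~\ref{t2}, are collected in Table~\ref{table2}.

\begin{table}[h]
\caption{Parameters in Theorem~\ref{t2}}
\label{table2}
{\small\begin{tabular}{|cc|cc|ccc|ccc|c|}
\hline
$\ell$&$k$&$L$&$\kappa$&$m$&$w$&$v$&$H_K<$&$\Theta>$&$\Lambda<$&$\mu(\xi)<$\\
\hline\hline
2&4&28&7&1653&113&862&5.301&14500&10967&8154\\
3&6&19&5&1160&115&585&5.318&8800&9665&5739\\
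3&12&23&6&3336&277&1674&6.200&32800&27475&15375\\
\hline
\end{tabular}}
\end{table}

\begin{Example}
Both $\mu(\Gamma(1/4))$ and $\mu(\Gamma(3/4))$ are less than $32616$.
\end{Example}

\begin{proof}
For $\ell=2$ we have
$$
AB^3=-\frac4{\Gamma(\frac14)^4},\qquad A^3B=-\frac1{\Gamma(\frac34)^4};
$$
the first identity is equivalent to \eqref{example}. With the parameters in the first row of Table~\ref{table2}, the five terms of $\Theta$ give
$$
\Theta>75825-35526+83-1488-24365>14500.
$$
Now apply \eqref{power} with $k=4$.
\end{proof}

\begin{Example}
Both $\mu(\Gamma(1/3))$ and $\mu(\Gamma(2/3))$ are less than $34434$.
\end{Example}

\begin{proof}
For $\ell=3$ we have
$$
A^2B^4=\frac{81}{\Gamma(\frac13)^6},\qquad A^4B^2=\frac9{\Gamma(\frac23)^6}.
$$
The second row of Table~\ref{table2} gives
$$
\Theta>47748-22750+49-1044-15154>8800,
$$
and we apply \eqref{power} with $k=6$.
\end{proof}

\begin{Example}
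Both $\mu(\Gamma(1/6))$ and $\mu(\Gamma(5/6))$ are less than $184500$.
\end{Example}

\begin{proof}
Again for $\ell=3$, we have
$$
A^2B^{10}=\frac{4\cdot3^{13}}{\Gamma(\frac16)^{12}},\qquad A^{10}B^2=\frac{243}{4\,\Gamma(\frac56)^{12}}.
$$
The third row of Table~\ref{table2} gives
$$
\Theta>163960-75325+66-3003-52864>32800,
$$
and we apply \eqref{power} with $k=12$.
\end{proof}

The constants can be lowered somewhat, for instance by sharpening Lemma~\ref{denom}. However, the bound in Theorem~\ref{t2} always exceeds $m-w$, so reaching the expected exponent $2$ will require a different idea.

\begin{thebibliography}{99}

\bibitem{andre}
Y.~Andr\'e, $G$-fonctions et transcendance, \emph{J. Reine Angew. Math.} \textbf{476} (1996), 95--125.

\bibitem{bdgp}
K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain and G.~Philibert, Une preuve de la conjecture de Mahler--Manin, \emph{Invent. Math.} \textbf{124} (1996), 1--9.

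\bibitem{berndt}
B.~C.~Berndt, \emph{Ramanujan's Notebooks, Part III}, Springer, New York, 1991.

\bibitem{bbg}
B.~C.~Berndt, S.~Bhargava and F.~G.~Garvan, Ramanujan's theories of elliptic functions to alternative bases, \emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 4163--4244.

\bibitem{bost}
J.-B.~Bost, Algebraic leaves of algebraic foliations over number fields, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{93} (2001), 161--221.

\bibitem{bruiltet}
S.~Bruiltet, D'une mesure d'approximation simultan\'ee \`a une mesure d'irrationalit\'e: le cas de $\Gamma(1/4)$ et $\Gamma(1/3)$, \emph{Acta Arith.} \textbf{104} (2002), 243--281.

\bibitem{cdt}
F.~Calegari, V.~Dimitrov and Y.~Tang, The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$, preprint arXiv:2408.15403 (2024).

\bibitem{chud}
G.~V.~Chudnovsky, Algebraic independence of constants connected with the exponential and the elliptic functions, \emph{Dokl. Akad. Nauk Ukrain. SSR Ser. A} (1976), no.~8, 698--701.

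\bibitem{chud2}
G.~V.~Chudnovsky and D.~V.~Chudnovsky, Irrationality exponents of real CM elliptic periods and powers of the lemniscate period, preprint arXiv:2610.31112 (2026).

\bibitem{cz}
H.~Cohen and W.~Zudilin, Continued fractions and irrationality measures for Chowla--Selberg gamma quotients, preprint arXiv:2510.00215 (2025).

\bibitem{mahler}
K.~Mahler, On algebraic differential equations satisfied by automorphic functions, \emph{J. Austral. Math. Soc.} \textbf{10} (1969), 445--450.

\bibitem{giraudin}
D.~Niedbala Giraudin, Irrationality measures for $\Gamma(1/4)$ and $\Gamma(1/3)$, preprint arXiv:2611.01711 (2026).

\bibitem{dlmf}
\emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem{openai}
OpenAI, The irrationality exponent of $\pi$ is $2$, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{pellarin}
F.~Pellarin, On extremal quasi-modular forms after Kaneko and Koike, with an appendix by G.~Nebe, preprint arXiv:1910.11668 (2019).

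\bibitem{philippon}
P.~Philippon, Mesures d'approximation de valeurs de fonctions analytiques, \emph{Acta Arith.} \textbf{88} (1999), 113--127.

\bibitem{zagier}
D.~Zagier, Elliptic modular forms and their applications, in: \emph{The 1-2-3 of Modular Forms}, Springer, Berlin, 2008, 1--103.

\end{thebibliography}

\end{document}
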